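\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}
\title[Persistence of Gaussian decay]{Gaussian decay at two times persists for all times for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of a semilinear Schr\"odinger equation with analytic nonlinearity which has Gaussian decay at two different times has Gaussian decay on its whole interval of existence, and we characterize the data of such solutions. There is no restriction on the size of the solution or on the dimension. The same holds for the weights $e^{a|x|^p}$, $1<p<2$, and with potentials of Gevrey order $2/p$ in time. This order is optimal. For analytic nonlinearities the data in question are dense in the Sobolev space. However, for the cubic equation on the line no nonzero one has a Fourier transform with Gaussian decay.
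\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

The aim of this paper is to show that, for nonlinear Schr\"odinger equations, Gaussian decay at two times forces Gaussian decay at all earlier and later times. Solutions with this decay are the subject of the dynamical form of Hardy's uncertainty principle:
\vskip.05in
(A) {\it If $u_0=O(e^{-|x|^2/\beta^2})$, $e^{iT\Delta}u_0=O(e^{-|x|^2/\alpha^2})$ and $\alpha\beta<4T$, then $u_0\equiv0$.}
\vskip.05in
\noindent For slower Gaussian rates there are many free solutions, and Escauriaza, Kenig, Ponce and Vega described them in \cite{EKPV1}. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and set
\[
\D_p=\{f:\ \|e^{a|x|^p}f\|<\infty\ \text{for some}\ a>0\}.
\]
Their Theorem 1 contains the following statement.
\vskip.05in
(B) {\it The free solution $e^{it\Delta}u_0$ is in $\D_2$ at two different times if and only if $u_0,\widehat u_0\in\D_2$, and in that case it is in $\D_2$ at all times.}
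\vskip.05in
The same authors went on to study equations with a potential or a nonlinearity. Among their results in \cite{EKPV2,EKPV3,EKPV4,EKPV5}, which build on \cite{KPV}, are the next two. In both, $u\in C([0,T];L^2)$ solves $\p_tu=i(\Delta+V)u$, with $V$ bounded and $\|V\|_{L^1_tL^\infty(|x|>R)}\to0$ as $R\to\infty$.
\vskip.05in
(I) {\it If $e^{|x|^2/\beta^2}u(0)$ and $e^{|x|^2/\alpha^2}u(T)$ are in $L^2$ and $\alpha\beta<4T$, then $u\equiv0$.}
\vskip.05in
(II) {\it If $p>1$ and $u(0),u(T)\in\D_p$, then $u(t)\in\D_p$ for $0\le t\le T$.}
\vskip.05in
Thus (A) extends with its sharp constant. Of (B), only the interpolation between the two times is recovered, because logarithmic convexity gives no upper bound outside $[0,T]$.

For polynomial weights the persistence of decay under the nonlinear flow is well understood, by means of the vector fields $x+2it\nabla$; see \cite{HNT,NP}. The same vector fields show that polynomial decay at two times gives regularity \cite{KR,JPR}. For gauge invariant nonlinearities they can be summed to treat weights up to $e^{a|x|}$ \cite{HS,Ch}. This method stops at $p=1$, since for $p>1$ the weight $e^{a|\xi|^p}$ does not define a convolution algebra. To our knowledge it was not known, for general nonlinear equations, whether any superexponential decay survives beyond the two given times. We prove that it does.

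Let $I$ be an open interval containing $0$, and consider
\begin{equation}\label{E:nls}
\p_tu=i\big(\Delta u+F(x,t,u)\big)\ \text{ in }\R^n\times I,\qquad u(0)=u_0 .
\end{equation}
We fix $1<p\le2$ and put
\[
s=2/p .
\]
For $p>2$ the question is void, by (I). If $Y$ is a Banach space, $G^s(I;Y)$ denotes the Gevrey class of smooth $g:I\to Y$ such that on each compact subinterval $\|\p_t^kg\|_Y\le K^{k+1}k!^s$ for some $K$ and all $k$. For $p=2$ these are the real analytic functions.

We write $D$ for the derivative of $F(x,t,\zeta)$ with respect to $\zeta\in\C=\R^2$ in the real sense. Let $m>n/2$ be an integer. In the linear case $F=V(x,t)\zeta$ we also allow $m=0$. Our hypotheses are:
\begin{itemize}
\item[(H1)] $F(x,t,0)=0$, and $DF(x,t,0)\to0$ as $|x|\to\infty$, locally uniformly in $t$.
\item[(H2)] For each compact set $\mathcal K\subset I\times\C$ there is $K$ such that
\[
|\p_x^\alpha\p_t^jD^lF|\le K^{j+l+1}(j+l)!^s\quad\text{on }\R^n\times\mathcal K,\quad |\alpha|\le m,\ j,l\ge0 .
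\]
\end{itemize}
For example, $F$ can be $V(x)u$ plus any polynomial in $u,\bar u$ without constant or linear terms, where $V\in W^{m,\infty}$ tends to $0$ at infinity.

The equation determines the formal time derivatives of $u$ at $t=0$ from the datum:
\begin{equation}\label{E:jets}
w_0=u_0,\qquad w_{k+1}=i\Delta w_k+i\,\p_t^k\Big[F\Big(x,t,\sum_{j\le k}\frac{t^j}{j!}\,w_j\Big)\Big]_{t=0}.
\end{equation}

\begin{theorem}\label{T:1}
Assume {\rm(H1)} and {\rm(H2)}, and let $u\in C(I;H^m(\R^n))$ solve \eqref{E:nls}. The following four statements are equivalent:
\begin{enumerate}
\item[$(i)$] $u(t_1),u(t_2)\in\D_p$ for two different times $t_1,t_2\in I$.
\item[$(ii)$] $u_0\in\D_p$, and $\|w_k\|_{H^m}\le K^{k+1}k!^s$ for some $K$ and all $k\ge0$.
\item[$(iii)$] For every compact $J\subset I$ there is $\nu>0$ such that
\[
\sup_{t\in J}\|e^{\nu|x|^p}u(t)\|<\infty .
\]
\item[$(iv)$] $u\in G^s(I;L^2)$, and $u(t_0)\in\D_p$ for some $t_0\in I$.
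\end{enumerate}
When they hold, $u\in G^s(I;H^m)$.
\end{theorem}

For $F=0$ we have $w_k=(i\Delta)^ku_0$, so $(ii)$ says that $u_0,\widehat u_0\in\D_p$, and we recover (B). In the nonlinear case the decay of $\widehat u_0$ is the wrong condition. For the cubic equation on the line we show that it is incompatible with $(i)$, unless $u\equiv0$. In particular, the solution with datum $e^{-x^2}$ is in no class $\D_p$, $p>1$, at any time $t\ne0$. The place of the Fourier transform is taken by regularity in time, which is turned into decay by our second result. It needs no regularity of the coefficients.

\begin{theorem}\label{T:2}
Let $J$ be a compact interval and let $u\in G^s(J;L^2(\R^n))$ satisfy
\[
|\p_tu-i\Delta u|\le M|u|\quad\text{a.e. in }\R^n\times J .
\]
If $u(t_0)\in\D_p$ for one $t_0\in J$, then $\sup_J\|e^{\nu|x|^p}u(t)\|<\infty$ for some $\nu>0$.
\end{theorem}

Section \ref{S:2} contains the proofs. The passage from $(i)$ to $(iii)$ has three steps. First, a Carleman inequality shows that $u$ is of class $G^s$ in time between $t_1$ and $t_2$. It comes from the commutator identity of \cite{EKPV1,EKPV2}, and we use it with the order of differentiation as the large parameter. Next, this regularity propagates to all of $I$, because $\p_t$ obeys the chain rule for any nonlinearity. Finally, Theorem \ref{T:2} recovers the decay. It rests on a weak type bound for logarithmic derivatives, a tool that Nazarov \cite{Na} used for uncertainty principles.

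Time regularity was obtained from decay at one time, for gauge invariant equations, by Hayashi and Kato \cite{HK} and Chihara \cite{Ch}. Such estimates must deteriorate as $|x|\to\infty$, already for the free equation, so they cannot be used in Theorem \ref{T:2}. For the propagation of time analyticity from a subdomain of a compact manifold, see \cite{LL,Lo}.

Section \ref{S:3} shows that Theorem \ref{T:1} applies to a dense set of data (Theorem \ref{T:3}), proves the statement about the cubic equation (Theorem \ref{T:4}), and shows that the order $2/p$ in (H2) cannot be increased (Theorem \ref{T:5}). It also contains applications to differences of solutions, to unique continuation and to large times.

\section{Proof of Theorems \ref{T:1} and \ref{T:2}}\label{S:2}

Throughout, $P=\p_t-i\Delta$ and $\jx=(1+|x|^2)^{1/2}$. Our starting point is an abstract lemma.

\begin{lemma}\label{L:log}
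Let $g$ be a smooth function on a compact interval $J$ with values in a complex Hilbert space. Suppose that, for some $K,\Lambda\ge1$,
\[
\|g(t)\|\ge1,\qquad\|g^{(k)}(t)\|\le e^\Lambda K^{k+1}k!^s,\qquad t\in J,\ k\ge0 .
\]
Then, with $C$ depending only on $K$, $s$ and $|J|$,
\[
\int_J\Big(\frac{\|g'\|}{\|g\|}\Big)^{1/2}dt\le C\Lambda^{s/2}.
\]
\end{lemma}

\begin{proof}
A nonzero complex polynomial $q$ of degree at most $k$ satisfies
\[
|\{t\in\R:\ |q'(t)/q(t)|>y\}|\le Ck/y,\qquad y>0,
\]
with an absolute constant; see \cite{MF} or \cite[Lemma 1.2]{Na}. Hence, on any interval $J'$,
\begin{equation}\label{E:poly}
\int_{J'}\big(\|q'\|/\|q\|\big)^{1/2}dt\le C(k|J'|)^{1/2}.
\end{equation}
This remains true for vector valued polynomials. Indeed, let $Z$ be a standard complex Gaussian vector in the span of the coefficients of $q$. For fixed $t$, the Cauchy--Schwarz inequality gives
\[
\mathbb E\,\Big|\frac{\langle q',Z\rangle}{\langle q,Z\rangle}\Big|^{1/2}\ge
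\frac{\big(\mathbb E|\langle q',Z\rangle|^{1/4}\big)^2}{\mathbb E|\langle q,Z\rangle|^{1/2}}
=c\,\Big(\frac{\|q'\|}{\|q\|}\Big)^{1/2},
\]
with $c>0$ absolute. So it suffices to apply the scalar case to $\langle q,Z\rangle$ and average.

Divide $J$ into $N\le1+4K|J|k^{s-1}$ equal intervals of length $\ell\le k^{1-s}/(4K)$. On one of them, let $q$ be the Taylor polynomial of $g$ of degree $k$ at an endpoint. Then $\|g-q\|$ and $\|g'-q'\|$ are both at most
\[
e^\Lambda K^{k+2}(k+1)!^s\ell^k/k!\le e^\Lambda K^2(k+1)^s4^{-k}.
\]
This is at most $1/2$ if $k=\lceil C_1\Lambda\rceil$ with $C_1=C_1(K,s)$ large. For this $k$ we have $\|g'\|/\|g\|\le2\|q'\|/\|q\|+1$. Summing \eqref{E:poly} over the intervals bounds the integral by $C(kN|J|)^{1/2}+|J|\le Ck^{s/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
The hypotheses give $\Delta u\in L^\infty(J;L^2)$ and $|\p_t\|u\|^2|\le2M\|u\|^2$. So either $u\equiv0$ or, after multiplying by a constant, $\|u(t)\|\ge1$ on $J$. For $0<\epsilon\le1$ and $L\ge\epsilon^{-1/p}$ set
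\[
\Lambda=\epsilon L^p,\qquad\lambda=\Lambda/L,\qquad\varphi(x)=\lambda\min(|x|,L),\qquad g=e^\varphi u .
\]
Since $|\nabla\varphi|\le\lambda$, integration by parts gives, for a.e. $t$,
\begin{gather*}
\big|\p_t\log\|g\|\big|\le2\lambda\,\|e^\varphi\nabla u\|/\|g\|+M,\\
\|e^\varphi\nabla u\|^2\le\|g\|\,\big(\|g'\|+M\|g\|\big)+2\lambda\|g\|\,\|e^\varphi\nabla u\| .
\end{gather*}
Therefore
\[
\big|\p_t\log\|g\|\big|\le2\lambda\big(\|g'\|/\|g\|\big)^{1/2}+C(\lambda^2+1).
\]
As $0\le\varphi\le\Lambda$, Lemma \ref{L:log} applies with $K$ independent of $\epsilon$ and $L$. Moreover $\lambda\Lambda^{s/2}=\epsilon^{1/p}\Lambda$ and $\lambda^2\le\epsilon\Lambda$. We obtain
\[
\log\|g(t)\|\le\log\|g(t_0)\|+C\epsilon^{1/2}\Lambda+C,\qquad t\in J,
\]
with $C$ independent of $\epsilon$ and $L$.

Let $e^{a|x|^p}u(t_0)\in L^2$, and fix $\epsilon$ with $16\epsilon\le a$ and $C\epsilon^{1/2}\le1/4$. Considering $|x|\le L/4$ and $|x|>L/4$ separately, we see that $\varphi\le\Lambda/4+a|x|^p$. Hence $\|g(t)\|\le Ce^{\Lambda/2}$, and
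\[
\|u(t)\|_{L^2(|x|>L)}\le e^{-\Lambda}\|g(t)\|\le Ce^{-\epsilon L^p/2}
\]
for all $t\in J$ and all large $L$. The theorem follows with any $\nu<\epsilon/2$.
\end{proof}

We turn to Theorem \ref{T:1}. The first step is the precise form of (II).

\begin{lemma}\label{L:kpv}
Let $u$ be as in Theorem \ref{T:1}, with $u(t_1),u(t_2)\in\D_p$ and $t_1<t_2$. Then $\sup_{[t_1,t_2]}\|e^{a|x|^p}u(t)\|<\infty$ for some $a>0$.
\end{lemma}

\begin{proof}
We quote the following consequence of \cite{KPV}; see \cite[Lemma 1]{EKPV5} and the subordination formula after it. There is $\epsilon_0>0$ such that, if $w\in C([t_1,t_2];L^2)$, $Pw=iWw+h$ and $\|W\|_{L^1_tL^\infty_x}\le\epsilon_0$, then for $a>0$
\[
\sup_{[t_1,t_2]}\|e^{a|x|^p}w(t)\|\le C\Big(\sum_{j=1,2}\|e^{a|x|^p}w(t_j)\|+\int_{t_1}^{t_2}\|e^{a|x|^p}h\|\,dt\Big).
\]
If $m>n/2$, then $u\to0$ as $|x|\to\infty$, uniformly on $[t_1,t_2]$. So in all cases (H1) shows that the bounded function $F(x,t,u)/u$, set equal to $0$ where $u=0$, tends to $0$ uniformly at infinity. Take $w=u$, $W=\mathbf 1_{|x|>R}F/u$ and $h=i\mathbf 1_{|x|\le R}F$, with $R$ large.
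\end{proof}

Next we show that decay on a time interval allows one to gain a time derivative. Fix $t_0\in\R$, $a_0>0$ and $\delta>0$ with $8p\delta^2\le p-1$. On $J_0=[t_0-\delta,t_0+\delta]$ put
\begin{gather*}
d(t)=\delta^2-(t-t_0)^2,\qquad a(t)=a_0\big(1+(t-t_0)^2\big),\qquad\varphi=a(t)\jx^p,\\
[w]_\mu=\|d^{\,\mu}e^\varphi w\|_{L^2(\R^n\times J_0)} .
\end{gather*}
Note that $0\le d\le1$. We call $w$ \emph{admissible} if $e^{a'\jx^p}w\in L^2(\R^n\times J')$ for some $a'>a_0(1+\delta^2)$ and some open interval $J'\supset J_0$.

\begin{lemma}\label{L:carl}
Let $\mu\ge0$ and $\kappa=\mu+1$. If $w$ and $Pw$ are admissible, then
\begin{equation}\label{E:carl}
[\jx^{\frac p2}w]_{\mu+1}+[\jx^{\frac p2-1}\nabla w]_{\mu+1}\le CE_\mu(w),
\end{equation}
where $E_\mu(w)=\kappa^{1/2}[w]_\mu+[Pw]_\mu$. If $\p_tw$ and $\p_tPw$ are admissible as well, then
\begin{equation}\label{E:gain}
[\p_tw]_{\mu+2s}\le C\kappa^s\big([w]_\mu+[Pw]_\mu\big)+C\kappa^{-1/2}[\p_tPw]_{\mu+2s}.
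\end{equation}
The constants do not depend on $\mu$.
\end{lemma}

\begin{proof}
Mollify in $(x,t)$, which commutes with $P$, and then cut off in $x$. The strict inequality in the definition of admissibility lets us pass to the limit. So we may assume that $w$ is smooth and compactly supported in $x$.

Let $\Phi=\varphi+\kappa\log d$ and $f=e^\Phi w$. Then $e^\Phi Pw=\p_tf-\mathcal Sf-\mathcal Af$, where
\[
\mathcal S=\Phi_t-i(2\nabla\varphi\cdot\nabla+\Delta\varphi),\qquad\mathcal A=i(\Delta+|\nabla\varphi|^2)
\]
are symmetric and antisymmetric, respectively. We expand the square as in \cite[Remark 1]{EKPV1}. There are no boundary terms, since $\langle\mathcal Sf,f\rangle=O(d^{2\kappa-1})$. Thus
\begin{multline*}
[Pw]_{\mu+1}^2\ge\int_{J_0}\langle\mathcal S_tf+[\mathcal S,\mathcal A]f,f\rangle\,dt\\
=\iint\big(\Phi_{tt}+4\nabla^2\varphi\,\nabla\varphi\cdot\nabla\varphi-\Delta^2\varphi\big)|f|^2\\
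+4\iint\nabla^2\varphi\,\nabla f\cdot\nabla\bar f+4\Imm\iint\bar f\,\nabla\varphi_t\cdot\nabla f .
\end{multline*}
Here $\Delta^2\varphi$ is bounded, $\Phi_{tt}\ge2a_0\jx^p-4\kappa d^{-2}$, and the Hessian satisfies $\nabla^2\varphi\ge p(p-1)a\jx^{p-2}$. Also
\[
4|f|\,|\nabla\varphi_t|\,|\nabla f|\le2p(p-1)a\jx^{p-2}|\nabla f|^2+\frac{2p}{p-1}\,\frac{\dot a^2}{a}\,\jx^p|f|^2,
\]
and $\frac{2p}{p-1}\dot a^2/a\le a_0$ by the choice of $\delta$. It follows that
\[
\iint\jx^p|f|^2+\jx^{p-2}|\nabla f|^2\le C[Pw]_{\mu+1}^2+C\kappa[w]_\mu^2 .
\]
Since $e^\Phi\nabla w=\nabla f-f\nabla\varphi$ and $|\nabla\varphi|\le C\jx$, this proves \eqref{E:carl}.

For \eqref{E:gain}, let $v=\p_tw$, $\mu'=\mu+2s$ and $Y=[v]_{\mu'}+\kappa^{-1/2}[Pv]_{\mu'}$. Then $E_{\mu'}(v)\le C\kappa^{1/2}Y$. For a constant $N\ge1$ set
\[
R(t)=(N\kappa/d^2)^{1/p},\qquad\chi=\chi_0(\jx/R),
\]
where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Where $\chi\ne1$ we have $d^2\jx^p\ge N\kappa$. So \eqref{E:carl} for $v$ gives
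\begin{equation}\label{E:out}
\iint(1-\chi)\,d^{2\mu'}e^{2\varphi}|v|^2\le(N\kappa)^{-1}[\jx^{\frac p2}v]_{\mu'+1}^2\le CN^{-1}Y^2 .
\end{equation}
In the remaining part we write $|v|^2=(i\Delta w+Pw)\bar v$ and integrate by parts. As $|\nabla\chi|+|\nabla\varphi|\le C\jx$,
\begin{multline*}
\iint\chi\,d^{2\mu'}e^{2\varphi}|v|^2\le[Pw]_\mu Y\\
+C\iint(2R)^{2-p}d^{2\mu'}e^{2\varphi}\,\jx^{\frac p2-1}|\nabla w|\,\big(\jx^{\frac p2-1}|\nabla v|+\jx^{\frac p2}|v|\big).
\end{multline*}
Because $(2-p)/p=s-1$, we have
\[
R^{2-p}d^{2\mu'}=(N\kappa)^{s-1}d^{\,\mu+1}d^{\,\mu'+1}.
\]
By \eqref{E:carl} for $w$ and for $v$, the right side above is at most $C_N\kappa^{s-1/2}E_\mu(w)Y$. Adding \eqref{E:out}, we get
\[
Y^2\le CN^{-1}Y^2+C_N\kappa^{s-1/2}E_\mu(w)Y+2\kappa^{-1}[Pv]_{\mu'}^2 .
\]
Choosing $N$ large, independently of $\mu$, yields \eqref{E:gain}.
\end{proof}

To handle the nonlinearity we use the spaces $X_a$, $a\ge0$, with norms
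\[
\|h\|_{X_a}^2=\sum_{|\alpha|\le m}\|e^{a\jx^p}\p^\alpha h\|^2 .
\]
Thus $X_0=H^m$. We write $u^{(k)}=\p_t^ku$, and
\[
G=F(x,t,u),\qquad L=DF(x,t,u),\qquad G^{(k)}=Lu^{(k)}+R_k\quad(k\ge1).
\]
In particular $Pu^{(k)}=iG^{(k)}$.

\begin{lemma}\label{L:faa}
Let $J\subset I$ be compact and $X=X_a$, where $a$ is $0$ or ranges over a compact subset of $(0,\infty)$. There is $K$ with the following properties.
\begin{itemize}
\item[(a)] If $m>n/2$, then $\|gh\|_X\le K\|g\|_{H^m}\|h\|_X$.
\item[(b)] If $t\in J$, $\|v\|_{H^m}\le\sup_J\|u\|_{H^m}$, $j\ge0$ and $l\ge1$, then the components of $\p_t^jD^lF(\cdot,t,v)$ are multipliers of $X$ of norm at most $K^{j+l}(j+l)!^s$. In particular $\|G\|_X+\|R_1\|_X\le K\|u\|_X$.
\item[(c)] Suppose that $u\in C^k(J;H^m)$, $k\ge2$. Put $x_j=\|u^{(j)}\|_X/j!^s$, $h_1=1+\|u^{(1)}\|_{H^m}$, and $h_j=\|u^{(j)}\|_{H^m}/j!^s$ for $j\ge2$. Then, at each $t\in J$,
\begin{equation}\label{E:faa}
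\frac{\|R_k\|_X}{k!^s}\le(Kh_1)^k(x_0+x_1)+\sum_{l=2}^{k-1}K^l\sum\nolimits^{*}x_{j_1}h_{j_2}\cdots h_{j_l},
\end{equation}
where $\sum^*$ runs over $j_1+\dots+j_l=k$ with $j_1\ge j_i\ge1$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a>0$ and $\psi_j=a\jx^p+j(p-1)\log\jx$. For $h\in C_0^\infty$,
\[
\|e^{\psi_j}\nabla h\|^2=\|\nabla(e^{\psi_j}h)\|^2+\int(|\nabla\psi_j|^2+\Delta\psi_j)\,e^{2\psi_j}|h|^2 .
\]
Since $|\nabla\psi_j|^2+\Delta\psi_j\ge c\jx^{2p-2}-C$, we get
\[
\|e^{\psi_{j+1}}h\|\le C\|e^{\psi_j}\nabla h\|+C\|e^{\psi_j}h\|.
\]
We iterate this and use $|\p^\beta e^{\psi_0}|\le Ce^{\psi_{|\beta|}}$. By density,
\[
\|e^{\psi_0}\p^\alpha h\|_{H^{m-|\alpha|}}\le C\|h\|_X,\qquad h\in X,\ |\alpha|\le m,
\]
which is trivial for $a=0$. For $|\alpha|+|\beta|\le m$, the product of a function in $H^{m-|\alpha|}$ and one in $H^{m-|\beta|}$ is in $L^2$. So (a) follows from Leibniz' rule.

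(b) Write $\p_t^jD^lF(\cdot,t,v)$ as its value at $v=0$, which is in $W^{m,\infty}$, plus a difference. The difference vanishes in the linear case. Otherwise it is in $H^m$ by Moser's composition estimate, which uses at most $m+1$ further derivatives in $\zeta$. Now apply (H2) and (a). The last assertion follows from
\begin{equation}\label{E:zero}
\p_t^jF(x,t,u)=\Big(\int_0^1\p_t^jDF(x,t,ru)\,dr\Big)u .
\end{equation}

(c) Let $\mathbb D$ be the derivative in $(t,\zeta)$, and let $y_1=(1,u^{(1)})$ and $y_j=(0,u^{(j)})$ for $j\ge2$. Fa\`a di Bruno's formula reads
\[
\frac{R_k}{k!}=\sum_{l=2}^k\frac1{l!}\sum_{\substack{j_1+\dots+j_l=k\\ j_i\ge1}}\mathbb D^lF(x,t,u)\Big[\frac{y_{j_1}}{j_1!},\dots,\frac{y_{j_l}}{j_l!}\Big].
\]
If $l<k$, the largest index is at least $2$. We move it to the first place, at the cost of a factor $l$. We measure that factor in $X$ and treat the others as multipliers. If $l=k$, every term contains a factor $u^{(1)}$, except $\p_t^kF(x,t,u)$, for which we use \eqref{E:zero}. Since $l!\,j_1!\cdots j_l!\le k!$ and $s\ge1$, we obtain \eqref{E:faa} after enlarging $K$.
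\end{proof}

\begin{lemma}\label{L:smooth}
Let $u$ be as in Lemma \ref{L:kpv} and $J=(t_1,t_2)$. Then $u\in C^\infty(J;H^m)$, and for each $t_0\in J$ there is $K$ such that
\begin{equation}\label{E:jet0}
\|u^{(k)}(t_0)\|_{H^m}\le K^{k+1}k!^s,\qquad k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: space derivatives.} On $J$, both $u$ and $G$ are bounded in $H^m$. By Lemma \ref{L:kpv} they are also bounded in $L^2(e^{2a|x|^p}dx)$ for some $a>0$. Interpolating on unit balls, we find $a_*>0$ such that $u$, $G$ and their space derivatives of order less than $m$ are bounded in $L^2(e^{2a_*\jx^p}dx)$. Let
\[
\mathcal E=\bigcap_{0<a<a_*}L^2_{\rm loc}(J;X_a).
\]
We use Lemma \ref{L:carl} with arbitrary $t_0\in J$ and $0<a_0<a_*$. We take $\delta$ so small that $J_0\subset J$ and $a_0(1+\delta^2)<a_*$. Applying \eqref{E:carl} to $\p^\alpha u$, $|\alpha|<m$, gives $u\in\mathcal E$. Lemma \ref{L:faa}(b) then gives $G\in\mathcal E$.

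From now on $[w]_\mu$ stands for the $L^2(J_0)$ norm of $d^{\,\mu}\|w(t)\|_{X_{a(t)}}$. Inequality \eqref{E:gain} holds for these norms, because $P$ commutes with $\p^\alpha$.

\emph{Step 2: all $u^{(k)}$ and $G^{(k)}$ are in $\mathcal E$.} Suppose that $u,\dots,u^{(k)}\in\mathcal E$ for some $k\ge0$. By the chain rule $G^{(k)}\in L^2_{\rm loc}(J;H^m)$, so Duhamel's formula gives $u\in C^k(J;H^m)$. Then $G^{(k)}\in\mathcal E$ by Lemma \ref{L:faa}.

Let $\p^hw=(w(t+h)-w(t))/h$. For small $h$ we claim that
\begin{equation}\label{E:dq}
[\p^hG^{(k)}]_\mu\le C[\p^hu^{(k)}]_\mu+C,
\end{equation}
with $C$ independent of $h$ and $\mu$. For $k=0$ this follows from the mean value formula, Lemma \ref{L:faa}(b) and \eqref{E:zero}. For $k\ge1$ we write
\[
\p^hG^{(k)}=L(t+h)\,\p^hu^{(k)}+(\p^hL)\,u^{(k)}+\p^hR_k .
\]
Here $L$ and $\p_tL$ are locally bounded as multipliers of $X_a$. Also $\p_tR_k$ involves only time derivatives of $u$ of order at most $k$, so it belongs to $\mathcal E$ by the proof of Lemma \ref{L:faa}(c). This proves \eqref{E:dq}.

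Now apply \eqref{E:gain} to $w=h^{-1}\int_t^{t+h}u^{(k)}$, for which $\p_tw=\p^hu^{(k)}$ and $\p_tPw=i\p^hG^{(k)}$. We get
\[
[\p^hu^{(k)}]_{\mu+2s}\le C_\mu+C\kappa^{-1/2}[\p^hu^{(k)}]_{\mu+2s}.
\]
For $\mu$ large the last term is absorbed. Letting $h\to0$, and recalling that $t_0$ and $a_0$ are arbitrary, we obtain $u^{(k+1)}\in\mathcal E$.

\emph{Step 3: the bounds.} Fix $t_0$, $a_0$ and $\delta$. For $k,j\ge1$ put
\[
A_k=\frac{[u^{(k)}]_{2s(k-1)}}{k!^s},\qquad B_k=\frac{[R_k]_{2s(k-1)}}{k!^s},\qquad H_j=\sup_{J_0}d^{2sj}h_j .
\]
These numbers are finite by Step 2. We apply \eqref{E:gain} to $u^{(k)}$ with $\mu=2s(k-1)$, so that $k\le\kappa\le4k$. The term $\kappa^{-1/2}[Lu^{(k+1)}]_{2sk}$ is absorbed when $k$ is large. Thus there is $k_0\ge3$ such that
\begin{equation}\label{E:rec}
A_{k+1}\le C(A_k+B_k+B_{k+1}),\qquad k\ge k_0 .
\end{equation}
Integrating the time derivative of $d^{2sj}u^{(j)}$ from an endpoint of $J_0$ gives
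\begin{equation}\label{E:sup}
H_j\le Cj^2(A_j+A_{j+1}),\qquad j\ge2 .
\end{equation}
If $j_1+\dots+j_l=N$, then $d^{2s(N-1)}=d^{2s(j_1-1)}d^{2sj_2}\cdots d^{2sj_l}$. So \eqref{E:faa} yields, for some constant $K_1$,
\begin{equation}\label{E:B}
B_N\le K_1^N+\sum_{l=2}^{N-1}K^l\sum\nolimits^{*}A_{j_1}H_{j_2}\cdots H_{j_l}.
\end{equation}

Choose $E\ge1$ with $A_j\le Ej^{-4}$ for $2\le j\le k_0$. We claim that, if $\Lambda\ge1$ is large enough,
\begin{equation}\label{E:ind}
A_j\le E\Lambda^{j-2}j^{-4},\qquad j\ge2 .
\end{equation}
Assume this for $2\le j\le k$, where $k\ge k_0$. The constants $E'$, $C'$, $C''$ below are independent of $k$ and $\Lambda$. By \eqref{E:sup}, and since $H_1$ is finite,
\[
H_j\le E'\Lambda^{j-1}j^{-2},\qquad1\le j\le k-1 .
\]
Let $N$ be $k$ or $k+1$. In \eqref{E:B} we have $\max(2,N/l)\le j_1\le k$, and $j_i\le N/2\le k-1$ for $i\ge2$. Since $\sum j^{-2}<2$,
\[
B_N\le K_1^N+EN^{-4}\sum_{l=2}^{N-1}l^4K^l(2E')^{l-1}\Lambda^{N-l-1}\le C'\Lambda^{N-3}N^{-4},
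\]
provided that $\Lambda\ge\max(2K_1,4KE')$. Now \eqref{E:rec} gives
\[
A_{k+1}\le C''\Lambda^{k-2}(k+1)^{-4}.
\]
This closes the induction if $\Lambda\ge C''$. Finally, \eqref{E:ind}, \eqref{E:sup} and $d(t_0)=\delta^2$ give \eqref{E:jet0}.
\end{proof}

\begin{lemma}\label{L:prop}
Let $u$ be as in Theorem \ref{T:1}. Suppose that at some $t_0\in I$ its formal time derivatives, defined as in \eqref{E:jets}, satisfy \eqref{E:jet0}. Then $u\in G^s(I;H^m)$.
\end{lemma}

\begin{proof}
We use the standard fact that a mild solution of a semilinear evolution equation with a $C^1$ nonlinearity is $C^1$ when its datum is in the domain of the generator \cite[Ch.~6, Theorem 1.5]{Pa}. By \eqref{E:jets}, all the formal derivatives at $t_0$ lie in $H^{m+2}$. Hence $u\in C^1(I;H^m)$. If $u\in C^k(I;H^m)$ with $k\ge1$, then $u^{(k)}$ solves $Pu^{(k)}=i(Lu^{(k)}+R_k)$, where $L$ and $R_k$ are $C^1$ in time. So $u\in C^{k+1}(I;H^m)$. Thus $u$ is smooth, and its formal derivatives are the true ones.

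Let $J\ni t_0$ be a compact interval and now put $H_j=\sup_Jh_j$. Duhamel's formula, Gronwall's inequality and \eqref{E:faa} with $X=H^m$ give
\[
H_k\le K_1^k+C\sum_{l=2}^{k-1}K^l\sum\nolimits^{*}H_{j_1}\cdots H_{j_l},\qquad k\ge2 .
\]
Let $E=H_1$, and suppose that $H_j\le E\Lambda^{j-1}j^{-2}$ for $1\le j<k$. If $\Lambda\ge\max(2K_1,4KE)$, then
\[
H_k\le K_1^k+Ck^{-2}\sum_{l\ge2}l^2(2KE)^l\Lambda^{k-l}\le C'\Lambda^{k-2}k^{-2},
\]
with $C'$ independent of $k$ and $\Lambda$. For $\Lambda\ge C'$ the induction closes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
On each compact time interval $|Pu|\le M|u|$ for some $M$. So $(iv)$ implies $(iii)$ by Theorem \ref{T:2}, and $(iii)$ clearly implies $(i)$. If $(i)$ holds, Lemmas \ref{L:smooth} and \ref{L:prop} give $u\in G^s(I;H^m)$, and hence $(iv)$. Together with $(iii)$, this also gives $(ii)$. Finally, $(ii)$ implies $(iv)$ by Lemma \ref{L:prop}.
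\end{proof}

\section{Further results. Examples and applications}\label{S:3}

Several statements below concern the equation
\begin{equation}\label{E:aut}
\p_tu=i(\Delta u+F(u)),\qquad F(0)=0,\quad DF(0)=0,
\end{equation}
with $F:\R^2\to\C$ real analytic and $m>n/2$. For its solutions,
\begin{equation}\label{E:boot}
u\in G^s(I;H^m)\quad\Longrightarrow\quad u\in G^s(I;H^k)\ \text{ for all }k .
\end{equation}
Indeed, $\Delta u=-i\p_tu-F(u)$, and composition with $F$ preserves $G^s(I;H^k)$ for $k\ge m$. In particular, the solutions of \eqref{E:aut} that satisfy $(i)$ are continuous in time with values in the Schwartz class.

\subsection{Existence and density}
In \cite{EKPV1} the free data in (B) are also described as the functions $e^{\rho\Delta}h$ with $\rho>0$ and $h\in\D_2$. A nonlinear version of this formula produces many solutions to which Theorem \ref{T:1} applies.

\begin{theorem}\label{T:3}
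The set of $u_0\in H^m(\R^n)$ for which the maximal solution of \eqref{E:aut} is in $\D_2$ at all times is dense in $H^m(\R^n)$.
\end{theorem}

\begin{proof}
Let $h\in C_0^\infty$ and let $\epsilon>0$ be small. Write $F(\zeta)=\mathcal F(\zeta,\bar\zeta)$, with $\mathcal F$ holomorphic near $\{(\zeta,\bar\zeta)\}\subset\C^2$. It vanishes to second order at the origin. For $0<\rho\le1/16$ let
\[
Q=\{z\in\C:\ |\Ree z|+|\Imm z|\le\rho\}.
\]
For $U$ defined on $Q$ put $U^*(z)=\overline{U(\bar z)}$ and
\[
\mathcal TU(z)=e^{i(z-i\rho)\Delta}h+i\int_{[i\rho,z]}e^{i(z-z')\Delta}\mathcal F\big(U(z'),U^*(z')\big)\,dz' .
\]
The increments $z-z'$ lie in the sector $|\Ree z|\le-\Imm z$. For $z$ in this sector, $e^{iz\Delta}$ is a contraction of $H^m$. Its kernel is bounded in modulus by $2^{n/2}$ times that of $e^{2|\Imm z|\Delta}$.

Let $\omega(\tau)=e^{2\tau\Delta}e^{-|x|^2}=(1+8\tau)^{-n/2}e^{-|x|^2/(1+8\tau)}$. Then
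\begin{equation}\label{E:omega}
\omega(\tau')^2\le e^{-|x|^2}\le2^{n/2}\omega(\tau),\qquad0\le\tau,\tau'\le2\rho .
\end{equation}
Choose $N$ with $|h|\le N\omega(0)$. Consider the closed set of those $U\in C(Q;H^m)$, holomorphic in the interior of $Q$, for which
\[
\|U(z)-h\|_{H^m}\le\epsilon,\qquad|U(z)|\le2^{n/2+1}N\,\omega(\rho-\Imm z).
\]
For small $\rho$ it contains $e^{i(z-i\rho)\Delta}h$. On this set the integral in $\mathcal TU$ is holomorphic in $z$. Its norm and its Lipschitz constant in $C(Q;H^m)$ are $O(\rho)$. By \eqref{E:omega} and the kernel bound, it is pointwise at most $C\rho\,\omega(\rho-\Imm z)$. Hence $\mathcal T$ has a fixed point $U$ in the set when $\rho$ is small.

Differentiating, we get $U'=i(\Delta U+\mathcal F(U,U^*))$. On the real axis $U^*=\bar U$. So $U$ solves \eqref{E:aut} on $(-\rho,\rho)$, has Gaussian decay there, and satisfies $\|U(0)-h\|_{H^m}\le\epsilon$. Theorem \ref{T:1} extends the decay to the maximal interval of existence.
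\end{proof}

\subsection{The cubic equation on the line}
Here the two conditions that are equivalent in (B) exclude each other. Inverse scattering was used for two-time uniqueness for this equation by Zhang \cite{Zh}.

\begin{theorem}\label{T:4}
Let $\sigma=\pm1$ and let $u\in C(\R;H^1(\R))$ solve
\[
\p_tu=i(\p_x^2u-2\sigma|u|^2u).
\]
Suppose that $u(t_1),u(t_2)\in\D_p$ with $t_1<t_2$. If $u(t_0)$ extends to an entire function for some $t_0$, then $u\equiv0$. In particular, if $u_0\ne0$ and $u_0,\widehat u_0\in\D_p$, then $u(t)\notin\D_p$ for every $t\ne0$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:1} and \eqref{E:boot}, $u(t)$ is a Schwartz function in $\D_p$ for every $t$. We use the scattering theory of the Zakharov--Shabat system as presented in \cite[\S\S1.3--1.4]{AS}. Let
\[
m_1'=u\,e^{2i\lambda x}m_2,\qquad m_2'=\sigma\bar u\,e^{-2i\lambda x}m_1,\qquad(m_1,m_2)(-\infty)=(1,0),
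\]
and let $(a,b)$ be the limit of $(m_1,m_2)$ at $+\infty$. The functions $a$ and $b$ are entire in $\lambda=\xi+i\eta$, and $a\to1$ as $|\lambda|\to\infty$ with $\eta\ge0$. Moreover $b(\lambda,t)=e^{4i\lambda^2t}b(\lambda,0)$.

In the Volterra series of $b$ one integrates over $x_1<\dots<x_{2j+1}$, and the exponential factor is $e^{-2i\lambda(x_1-x_2+\dots+x_{2j+1})}$. The alternating sum lies in $[x_1,x_{2j+1}]$. So, with $q=p/(p-1)$,
\[
|b(\lambda,t_j)|\le C\int|u(x,t_j)|\,e^{2|\eta x|}dx\le Ce^{C|\eta|^q},\qquad j=1,2 .
\]
Since $|e^{4i\lambda^2t}|=e^{-8t\xi\eta}$, at the middle time $t_*=(t_1+t_2)/2$ we get
\[
\log|b(\lambda,t_*)|\le C+C|\eta|^q-4(t_2-t_1)|\xi\eta| .
\]
We average this over the circle with centre $\lambda$ and radius $\epsilon|\xi|^{p-1}$. When $\eta$ stays bounded and $|\xi|$ is large, the mean is at most $C+(C\epsilon^q-c\epsilon)|\xi|^p$. Choosing $\epsilon$ small, we conclude by subharmonicity that $|b|\le Ce^{-c|\xi|^p}$ in each horizontal strip. This holds at time $t_*$, and therefore at any fixed time.

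We now work at time $t_0$. Choose $\eta_0\ge1$ with $|a|\ge1/2$ for $\eta\ge\eta_0$, and set
\[
\Phi(z)=\frac1{2\pi}\int_{\Imm\lambda=\eta_0}\frac{b(\lambda)}{a(\lambda)}\,e^{i\lambda z}d\lambda,\qquad
\Omega(z)=\begin{pmatrix}0&\sigma\overline{\Phi(\bar z)}\\ \Phi(z)&0\end{pmatrix}.
\]
Then $\Omega$ is entire and $|\Omega(x+iy)|\le Ce^{-\eta_0x+C|y|^q}$. The kernel $\mathbf K$ of the Jost solutions normalized at $+\infty$ satisfies the Marchenko equation and the trace formula \cite[\S1.3]{AS}
\begin{gather*}
\mathbf K(x,y)+\Omega(x+y)+\int_x^\infty\mathbf K(x,y')\,\Omega(y'+y)\,dy'=0,\qquad y\ge x,\\
\operatorname{tr}\mathbf K(x,x)=\sigma\int_x^\infty|u|^2 .
\end{gather*}

Let $\Omega_z$ be the operator on $L^2((0,\infty);\C^2)$ with kernel $\Omega(2z+y+y')$. Restricting the kernel to $[0,R]^2$ causes an error of norm at most $\exp(C\langle z\rangle^q-R/2)$. On the square, replace it by its Taylor polynomial of degree less than $N$ in $y+y'$. This gives an operator of rank at most $2N$. By Cauchy's estimate on a circle of radius $4R$, the additional error is at most $2^{-N}\exp(C\langle z\rangle^q+CR^q)$. With $R=cN^{1/q}$ we see that the singular values satisfy
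\[
s_N(\Omega_z)\le\exp(C\langle z\rangle^q-cN^{1/q}).
\]
Therefore $\tau(z)=\det(1+\Omega_z)$ is an entire function. It has finite order, since $|\tau|\le\prod(1+s_N)$.

For large real $x$ we have $\|\Omega_x\|<1$. The Marchenko equation then identifies $-\mathbf K(x,\cdot)$ with the row at the endpoint $x$ of the resolvent kernel of $\Omega(y+y')$ on $(x,\infty)$. Differentiating the determinant with respect to that endpoint, as in Dyson \cite{Dy}, gives $\tau'(x)/\tau(x)=\operatorname{tr}\mathbf K(x,x)$. By analytic continuation,
\[
(\tau'/\tau)'(z)=-\sigma\,u(z,t_0)\,\overline{u(\bar z,t_0)},\qquad z\in\C .
\]
The right side is entire, so $\tau$ has no zeros. By Hadamard's theorem $\log\tau$ is a polynomial. Hence the integrable function $|u(x,t_0)|^2$ is a polynomial, and so it vanishes. Conservation of mass gives $u\equiv0$.

For the last assertion, note that $u_0$ is entire when $\widehat u_0\in\D_p$.
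\end{proof}

\subsection{Optimality of the regularity in time}
Statement (II) needs no smoothness of the potential. By contrast, Theorem \ref{T:1} fails in every larger Gevrey class.

\begin{theorem}\label{T:5}
Let $s'>2/p$. There are a complex potential $V\in C_0^\infty(\R^{n+1})$, with $V\in G^{s'}(\R;W^{m,\infty})$ for all $m$, and a solution $u\in C(\R;H^\infty)$ of $\p_tu=i(\Delta+V)u$, such that $u(t)\in\D_2$ for all $t\le0$ and $u(t)\notin\D_p$ for all $t>1$.
\end{theorem}

\begin{proof}
Take a real function $\theta\in G^{s'}\setminus G^s$ supported in $[0,1]$. Take $h\in C_0^\infty(\R^n)$ with $\widehat h\ge ce^{-|\xi|}$. For instance, multiply the Poisson kernel by a nonzero test function with nonnegative Fourier transform. Set
\[
w(t)=\int_{-\infty}^t\theta(t')\,e^{i(t-t')\Delta}h\,dt',\qquad u=e^{it\Delta}e^{-|x|^2}+\epsilon w .
\]
The derivative $\p_t^kw$ is given by the same integral with $\theta^{(k)}$ in place of $\theta$. So $w\in G^{s'}(\R;H^k)$ for all $k$. For small $\epsilon>0$, $u$ does not vanish on a neighbourhood of the support of $\theta h$. Then $V=-i\epsilon\theta h/u$ has the stated regularity, and $Pu=iVu$.

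Suppose that $u(T)\in\D_p$ for some $T>1$. By (II), $w(t)\in\D_p$ for $1\le t\le T$, and there $w$ is a free solution. Theorem \ref{T:1} with $F=0$ gives $\widehat w(1)\in\D_p$. But
\[
|\widehat w(\xi,1)|=\sqrt{2\pi}\,|\widehat\theta(|\xi|^2)|\,\widehat h(\xi).
\]
Hence $e^{c|\tau|^{p/2}}\widehat\theta(\tau)\in L^2(\R)$ for some $c>0$. This means that $\theta\in G^s$, a contradiction.
\end{proof}

\subsection{Applications}
The nonlinear uniqueness theorems of \cite{EKPV3,EKPV5} concern the difference of two solutions. Theorem \ref{T:1} has a version of this kind when one of them is regular in time, for example a standing wave $e^{i\omega t}Q(x)$.

\begin{corollary}\label{C:1}
Let $u\in C(I;H^m)$ and $v\in G^s(I;H^m)$ solve \eqref{E:aut}. If $u-v$ is in $\D_p$ at two different times, then it is in $\D_p$ at all times of $I$.
\end{corollary}

\begin{proof}
By \eqref{E:boot}, $v\in G^s(I;W^{m,\infty})$, and $v$ tends to $0$ at infinity, locally uniformly in time. So $F(v(x,t)+\zeta)-F(v(x,t))$ satisfies (H1) and (H2). Apply Theorem \ref{T:1} to $u-v$.
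\end{proof}

The next uniqueness statement has no threshold on the Gaussian rates.

\begin{corollary}\label{C:2}
A solution $u\in C(I;H^m)$ of \eqref{E:aut} that is in $\D_2$ at two different times is real analytic in $\R^n\times I$. If at some time it vanishes on a set of positive measure, then $u\equiv0$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:1} and \eqref{E:boot}, $u$ extends locally to a function $U(x,t+i\tau)$ that is holomorphic in $t+i\tau$ and has any prescribed number of derivatives. With the notation in the proof of Theorem \ref{T:3},
\[
(\Delta+\p_t^2+\p_\tau^2)U=-i\p_tU-\mathcal F(U,U^*),
\]
and $U^*$ satisfies the conjugate equation. This is an analytic elliptic system for $(U,U^*)$, so its solutions are real analytic \cite{Mo}. If $u(t_0)$ vanishes on a set of positive measure, then $u(t_0)=0$, and hence $u\equiv0$.
\end{proof}

For free waves, \cite[Theorem 2]{EKPV1} gives a Gaussian weight whose width grows linearly in time. We recover this behaviour for two nonlinear equations, with data of any size.

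\begin{corollary}\label{C:3}
Let $n\in\{1,2\}$ and let $u\in C(\R;H^m)$ solve $\p_tu=i(\Delta u-|u|^{4/n}u)$. If $u$ is in $\D_p$ at two different times, then for some $\nu>0$
\[
\sup_{t\in\R}\big\|e^{\nu|x|^p/(1+|t|)^p}u(t)\big\|<\infty .
\]
\end{corollary}

\begin{proof}
Theorem \ref{T:1} gives the bound for $|t|\le1$. For $t>0$ the pseudoconformal transform
\[
v(x,t)=t^{-n/2}e^{i|x|^2/4t}\,\overline{u(x/t,1/t)}
\]
is a Schwartz solution of the same equation, with $v(t)\in\D_p$. The equation is globally well posed in $H^m$ \cite{Ca}, so $v$ extends to a solution in $C(\R;H^m)$. By Theorem \ref{T:1}, $\|e^{\nu|x|^p}v(t)\|$ is bounded on $[0,1]$ for some $\nu>0$. This is the assertion for $t\ge1$. Negative times follow by considering $\bar u(x,-t)$.
\end{proof}

\subsection{Final remarks}
The decay of $DF(x,t,0)$ at infinity was used only in Lemma \ref{L:kpv}. Without it, Theorem \ref{T:1} remains true if the two times in $(i)$ are required to satisfy $\|F(x,t,u)/u\|_{L^1([t_1,t_2];L^\infty)}\le\epsilon_0$. Thus, for periodic potentials, decay at two sufficiently close times implies decay at all times.

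The rate $\nu$ in $(iii)$ depends on the solution and on the time interval, and we have not determined its best value. We also do not know whether Theorem \ref{T:4} holds for equations that are not integrable.

\end{document}
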